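# No normal form for $F_{\sigma\delta}$ ideals: Farah's hierarchy and complete ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that no Borel-parametrized family of hereditary sets contains all ideals that are both $F_{\sigma\delta}$ and $G_{\delta\sigma}$. Consequently, these ideals have unbounded rank in the hereditary Borel hierarchy, and no Borel equivalence relation bounds their quotients. For every $d$ we construct an ideal that is countably $d$-determined by closed approximations but not $(d+1)$-determined. This answers a question of Farah. We also prove in ZFC that there is no complete $\mathbf\Pi^1_2$ ideal or equivalence relation. Together with work of Beros, these results determine, under projective determinacy, which Borel and projective classes from $F_\sigma$ upward have a complete ideal.

## 1. Introduction

### Notation

For a countably infinite set $\Omega$, we regard $\mathcal P(\Omega)$ as a Cantor space and as a group under symmetric difference $\triangle$. A family of sets is *hereditary* if it is closed under subsets. Write
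$$\mathcal K\sqcup\mathcal L=\{A\cup B:A\in\mathcal K,\ B\in\mathcal L\},\qquad \mathcal K^0=\{\emptyset\},\qquad \mathcal K^{k+1}=\mathcal K^k\sqcup\mathcal K .$$
These operations preserve being hereditary. By compactness, they also preserve being closed and being $F_\sigma$.

An *ideal* is a nonempty hereditary family closed under finite unions. It is *proper* if it contains the family $\mathrm{Fin}$ of finite sets and omits $\Omega$.

Put $A\,E_I\,B$ iff $A\triangle B\in I$. A *weak Rudin–Keisler (wRK) reduction* of $I$ to $J$ is a partial function $f$, with infinite domain, such that $A\in I\iff f^{-1}[A]\in J$. It gives a continuous reduction of $E_I$ to $E_J$. A member of a class is *complete* if every member of the class reduces to it. The quantifier $\forall^*$ means "for comeager many".

### Previous results

**Normal forms.** Mazur [Ma] represented the $F_\sigma$ ideals by submeasures, and Solecki [So] did the same for analytic P-ideals. Farah [Fa1, Fa2] proposed a normal form for all $F_{\sigma\delta}$ ideals, as follows.

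A *closed approximation* to $I$ is a closed hereditary family $\mathcal K$ with $I\subseteq\mathcal K\sqcup\mathrm{Fin}$. The ideal $I$ is *(countably) $d$-determined* if it has closed approximations $\mathcal K_j$ such that
$$I=\bigcap_{j\in\omega}\big(\mathcal K_j^{\,d}\sqcup\mathrm{Fin}\big).$$
This condition becomes stronger as $d$ grows. The $1$-determined ideals are called *Farah ideals*.

The parameter $d$ enters the rigidity theory of the algebras $\mathcal P(\omega)/I$. The OCA lifting theorem was proved for $3204$-determined ideals (see [FGVV]) and later for $80$-determined ideals [Fa2]. Farah records in [Fa2] that "it is not known whether an ideal is 3204-determined if and only if it is 80-determined".

Kwela [Kw] recently refuted the proposed normal form by constructing $F_{\sigma\delta}$ ideals that are not Farah. (My account of [Kw] relies on its abstract.) Such an ideal is not $d$-determined for any $d$, so it does not separate the levels. Nor does it exclude a more complicated normal form.

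A natural supply of more complicated forms is the *hereditary Borel hierarchy*. Let $\mathbf H_0$ be the class of closed hereditary sets. For $\alpha>0$, let $\mathbf H_\alpha$ consist of the countable unions and countable intersections of sets from earlier levels. By Dyck's theorem [Ke, §28], every hereditary Borel set lies in some $\mathbf H_\alpha$ with $\alpha<\omega_1$. Dougherty [Do] showed that this theorem does not hold level by level. Farah ideals lie in $\mathbf H_2$. So do the *weakly Farah* ideals of [HM], which are the countable intersections of hereditary $F_\sigma$ sets.

**Complete objects.** Beros constructed wRK-complete ideals for $F_\sigma$ [Be1], and for $\mathbf\Sigma^1_n$ and $\mathbf\Pi^1_1$ [Be2]. Hjorth [Hj] constructed a complete $\mathbf\Pi^1_1$ equivalence relation. Under projective determinacy (PD), Beros extended both $\mathbf\Pi^1_1$ results to all odd levels.

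Wang [Wa] recently proved that the coset relations of $F_\sigma$ linear subspaces of $\ell_1$ have no Borel upper bound under Borel reducibility. This does not decide the corresponding question for ideals, where the $F_\sigma$ case has the opposite answer.

### New results

Recall that $\mathbf\Delta^0_3$ means both $F_{\sigma\delta}$ and $G_{\delta\sigma}$.

**Theorem A.** *To each well-founded tree $T$ on $\omega$ one can assign a proper $\mathbf\Delta^0_3$ ideal $I_T$ on a fixed countable set $\Omega$, generated by $\mathrm{Fin}$ and an almost disjoint family, so that the following holds. If $P$ is Polish and $U\subseteq P\times\mathcal P(\Omega)$ is Borel with all sections $U_p$ hereditary, then $I_T$ is not a section of $U$ for any $T$ of sufficiently large countable rank.*

Thus no representation theorem of Mazur–Solecki type, in which a Borel space of codes produces ideals in a Borel way, can cover the $F_{\sigma\delta}$ ideals.

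**Theorem B.**

1. *For every $\alpha<\omega_1$ there is a proper $\mathbf\Delta^0_3$ ideal outside $\mathbf H_\alpha$.*
2. *For every Borel equivalence relation $F$ there is a proper $\mathbf\Delta^0_3$ ideal $I$ such that $E_I$ has no Baire measurable reduction to $F$.*

Part (1) strengthens the existence of non-Farah ideals in two ways. The examples are also $G_{\delta\sigma}$, and they escape any prescribed countable level. Both parts fail with $F_\sigma$ in place of $\mathbf\Delta^0_3$.

**Theorem C.** *For every $d\geq1$ there is a proper ideal that is $d$-determined but not $(d+1)$-determined.*

This answers Farah's question: some $80$-determined ideal is not $3204$-determined. It also gives a Farah ideal that is not $2$-determined.

**Theorem D.** *Let $n=2$, or let $n>2$ be even and assume PD. For every $\mathbf\Pi^1_n$ equivalence relation $F$ on a Polish space, there is a proper $\mathbf\Pi^1_n$ ideal $I$ such that $E_I$ is not Borel reducible to $F$. In particular, there is no complete $\mathbf\Pi^1_n$ equivalence relation.*

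**Corollary E.** *Let $\Gamma$ be one of $\mathbf\Sigma^0_\xi$ $(\xi\ge2)$, $\mathbf\Pi^0_\xi$ $(\xi\ge3)$, $\mathbf\Sigma^1_n$ or $\mathbf\Pi^1_n$ $(n\ge1)$. Assume PD if $\Gamma=\mathbf\Pi^1_n$ with $n\geq3$. Then $\Gamma$ has a wRK-complete ideal if and only if $\Gamma$ is $\mathbf\Sigma^0_2$, $\mathbf\Sigma^1_n$, or $\mathbf\Pi^1_n$ with $n$ odd. The same holds for Borel reducibility of the relations $E_I$.*

The positive cases are Beros's. The negative cases follow at once from Theorems B(2) and D.

### Method

Beros [Be2] places the generators of an ideal along the branches of a tree, so that each generator carries its own parameter. Finitely many distinct branches eventually separate, so taking finite unions loses no information.

All three constructions below use this idea. In Section 2 we modify it so that the parameter is revealed by suitable *pairs* of points and is invisible along certain chains. In Section 4, separation of branches makes a finite union of generators look locally like a single generator. Section 5 uses Beros's amalgamation of ideals unchanged.

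The hidden labels in Section 2 are in the spirit of Steel forcing [St]. The use of category quantifiers to parametrize reductions in Section 3 also appears in [Wa, §3]. The diagonalization in Section 5 is inspired by the arithmetical non-completeness theorem of [IMNN].

We use three standard facts.

* **(F1)** If $P,X$ are Polish and $B\subseteq P\times X$ is Borel, then $\{p:\forall^*x\ (p,x)\in B\}$ is Borel [Ke, 16.1].
* **(F2)** The ranks of the trees in an analytic set of well-founded trees are bounded below $\omega_1$ [Ke, 31.2].
* **(F3)** A Borel set with countable sections is a countable union of graphs of Borel functions with Borel domains [Ke, 18.10].

## 2. Proof of Theorem A

### The ideals

Let $\Omega$ be the set of nonempty finite sequences of natural numbers. Let $X=(\omega\times\omega^{<\omega})^\omega$, a product of discrete spaces. Write its points as $x=((r_n,\lambda_n))_{n\in\omega}$. Fix an injection $c$ of $(\omega\times\omega^{<\omega})^{<\omega}$ into the positive integers.

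For $x\in X$ and $n\in\omega$, define $e_x(n)\in\omega^{n+1}$ by setting, for $m\le n$,
$$e_x(n)(m)=\begin{cases}r_m&\text{if }m=n\text{ or }\lambda_m\subsetneq\lambda_n,\\ r_m+c\big(x{\restriction}(m+1)\big)&\text{otherwise.}\end{cases}$$
Note that $e_x(n)$ depends only on $x{\restriction}(n+1)$. For any tree $T\subseteq\omega^{<\omega}$, put
$$A^T_x=\{e_x(n):\lambda_n\in T\}.$$
The map $(T,x)\mapsto A^T_x$ is continuous. Let $I_T$ be the ideal generated by $\mathrm{Fin}$ and the sets $A_x^T$, $x\in X$.

Let $a,b\in\Omega$ with $|a|=n+1<|b|$. Call the pair $(a,b)$ *silent* if $b(n)=a(n)$, and *revealing* otherwise. If $a=e_x(n)$ and $b=e_x(n')$ with $n<n'$, then
$$b(n)-a(n)=\begin{cases}0&\text{if }\lambda_n\subsetneq\lambda_{n'},\\ c\big(x{\restriction}(n+1)\big)&\text{otherwise.}\end{cases}\tag{2.1}$$

Let $\mathcal Q$ be the family of subsets of $\Omega$ that contain no revealing pair. It is closed and hereditary. Hence the ideal $J$ generated by $\mathcal Q$ and $\mathrm{Fin}$ is $F_\sigma$. Every chain in $(\Omega,\subseteq)$ belongs to $\mathcal Q$.

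Let $\mathcal K_T$ be the family of sets each of whose finite subsets is contained in some $A^T_x$. It too is closed and hereditary.

**Lemma 2.1.** *Let $T$ be well-founded.*

(a) *$I_T\cap J=\mathrm{Fin}$.*

(b) *Every $A\in\mathcal K_T\setminus J$ is contained in $A^T_x$ for exactly one $x$.*

*Proof.* (a) An infinite member of $I_T\cap J$ has an infinite subset that belongs to $\mathcal Q$ and lies in a single $A^T_x$. Write this subset as $\{e_x(n_j):j\in\omega\}$ with $n_0<n_1<\cdots$. By (2.1), $\lambda_{n_0}\subsetneq\lambda_{n_1}\subsetneq\cdots$. All these sequences belong to $T$, which contradicts well-foundedness.

(b) The set $A$ has at most one element of each length. Since $A\notin\mathcal Q\sqcup\mathrm{Fin}$, it contains revealing pairs $(a_j,b_j)$ with $|a_j|=n_j+1\to\infty$.

By (2.1), all $x'$ with $a_j,b_j\in A^T_{x'}$ have the same initial segment $p_j$ of length $n_j+1$. Any two of these pairs lie in a common $A^T_{x'}$, so the $p_j$ are compatible. Let $x=\bigcup_jp_j$. This is the only possible parameter.

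Given $a\in A$ of length $n+1$, choose $j$ with $n_j\ge n$, and choose $x'$ with $a,a_j,b_j\in A^T_{x'}$. Then $x'{\restriction}(n+1)=x{\restriction}(n+1)$, so $a\in A_x^T$. ∎

By (a), $I_T$ contains no infinite chain, so it is proper. By (a) and (b), $A^T_x\cap A^T_{x'}$ is finite whenever $x\ne x'$.

**Lemma 2.2.** *If $T$ is well-founded, then $I_T$ is $\mathbf\Delta^0_3$.*

*Proof.* Consider the $F_\sigma$ sets
$$N_k=\mathcal K_T^{\,k}\sqcup\mathrm{Fin},\qquad M_k=N_k\sqcup J\quad(k\geq0),\qquad M_{-1}=\emptyset .$$
Clearly $I_T\subseteq\bigcup_kN_k$. Moreover, for $k\geq 0$,
$$I_T\cap M_k\subseteq N_k\qquad\text{and}\qquad N_k\setminus I_T\subseteq M_{k-1}.\tag{2.2}$$
The first inclusion follows from Lemma 2.1(a). For the second, suppose that $A_1\cup\dots\cup A_k\notin I_T$ with all $A_i\in\mathcal K_T$. Then some $A_i$ is not in $I_T$, and that $A_i$ belongs to $J$ by Lemma 2.1(b).

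We claim that
$$I_T=\bigcup_k(N_k\setminus M_{k-1}),\qquad \mathcal P(\Omega)\setminus I_T=\Big(\mathcal P(\Omega)\setminus\bigcup_kN_k\Big)\cup\bigcup_k(M_k\setminus N_k).$$
Both inclusions from right to left follow from (2.2) and $I_T\subseteq\bigcup_kN_k$. For the converses, let $A\in\bigcup_kN_k$ and let $k$ be least with $A\in N_k$.

* If $A\in I_T$, then $A\notin M_{k-1}$, by (2.2) and the minimality of $k$.
* If $A\notin I_T$, then $k\ge1$ and $A\in M_{k-1}\setminus N_{k-1}$.

This proves the claim. Both right-hand sides are $G_{\delta\sigma}$. ∎

### Ill-founded trees

Let $Y=(\omega\times2)^\omega$. For $y=((v_n,\varepsilon_n))_n\in Y$, put
$$C_y=\{(v_0,\dots,v_n):\varepsilon_n=1\}.$$
This is a chain. It depends continuously on $y$, and it is infinite for comeager many $y$.

**Lemma 2.3.** *Let $T$ be ill-founded, and let $X'\subseteq X$ and $Y'\subseteq Y$ be comeager. Then $C_y\subseteq A^T_x$ for some $x\in X'$ and $y\in Y'$.*

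*Proof.* Fix a branch $\beta$ of $T$. Call finite sequences $x{\restriction}\ell$ and $y{\restriction}\ell$ *matched* if the following hold for every $n<\ell$.

1. If $\lambda_n\subset\beta$, then $v_n=r_n$. Otherwise $v_n=r_n+c(x{\restriction}(n+1))$.
2. If $\varepsilon_n=1$, then $\lambda_n\subset\beta$, and $|\lambda_n|>|\lambda_m|$ for all $m<n$.

Start with a matched pair. Any finite extension of its $x$-part can be matched: at the new coordinates, put $\varepsilon_n=0$ and define $v_n$ by condition 1. Any finite extension of its $y$-part can also be matched: at the new coordinates, put $r_n=v_n$ and let $\lambda_n$ be an initial segment of $\beta$ longer than all earlier $\lambda_m$.

Each of $X'$ and $Y'$ contains an intersection of countably many dense open sets. Extend the two parts alternately so as to enter all these sets. We obtain $x\in X'$ and $y\in Y'$ whose initial segments are all matched.

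Suppose $\varepsilon_n=1$. By condition 2, $\lambda_n\in T$, and for $m<n$ we have $\lambda_m\subsetneq\lambda_n$ iff $\lambda_m\subset\beta$. Condition 1 now gives $e_x(n)=(v_0,\dots,v_n)$. Hence $C_y\subseteq A^T_x$. ∎

### Completion of the proof

Let $U\subseteq P\times\mathcal P(\Omega)$ be Borel with hereditary sections. By (F1), the set of trees
$$W=\big\{T:\ \exists p\in P\ \big[(\forall^*x\ \ A^T_x\in U_p)\ \wedge\ (\forall^*y\ \ C_y\notin U_p)\big]\big\}$$
is analytic. Since each $U_p$ is hereditary, Lemma 2.3 shows that every tree in $W$ is well-founded. By (F2), their ranks are bounded by some $\gamma<\omega_1$.

If $T$ is well-founded and $I_T=U_p$, then $U_p$ contains every $A_x^T$ and no infinite chain. So $T\in W$, and $T$ has rank at most $\gamma$. This proves Theorem A. ∎

## 3. Proof of Theorem B

**(1)** By Theorem A, it suffices to find a Polish space $P_\alpha$ and a Borel subset of $P_\alpha\times\mathcal P(\Omega)$ whose sections are exactly the sets in $\mathbf H_\alpha$.

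For $\alpha=0$, a code is a set $p$ of finite subsets of $\Omega$. Its section consists of the sets that have no subset in $p$.

For $\alpha>0$, let $P_\alpha=2\times(\coprod_{\beta<\alpha}P_\beta)^\omega$. The section is the union or the intersection of the coded sets, according to the first coordinate. By induction, the resulting set is Borel.

**(2)** We may assume that $F$ is defined on $2^\omega$. Using a countable basis, let $p\in P=(2^\omega)^\omega$ code a sequence $(O^p_n)_n$ of open subsets of $\mathcal P(\Omega)$. Define $f_p:\mathcal P(\Omega)\to2^\omega$ by
$$f_p(D)(n)=1\iff D\in O^p_n.$$
The map $(p,D)\mapsto f_p(D)$ is Borel. Every Baire measurable map $\mathcal P(\Omega)\to2^\omega$ agrees with some $f_p$ on a comeager set. Put
$$G_p=\{A:\forall^*D\ \ f_p(D)\,F\,f_p(D\triangle A)\},\qquad U_p=\{A:\forall^*S\ \ A\cap S\in G_p\}.$$
By (F1), both conditions are Borel in $(p,A)$.

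Translations preserve category and $F$ is an equivalence relation, so $G_p$ is a subgroup of $(\mathcal P(\Omega),\triangle)$. We have $A\in U_p$ iff $G_p\cap\mathcal P(A)$ is comeager in $\mathcal P(A)$. A comeager subgroup is the whole group, so
$$U_p=\{A:\mathcal P(A)\subseteq G_p\}.$$
In particular, every $U_p$ is hereditary.

Suppose that $f$ is a Baire measurable reduction of $E_I$ to $F$, and that $f=f_p$ on a comeager set $R$. For each $A$, comeager many $D$ satisfy both $D\in R$ and $D\triangle A\in R$. Therefore $G_p=I$, and hence $U_p=I$. By Theorem A, this is impossible for $I=I_T$ when $T$ has large enough rank. ∎

## 4. Proof of Theorem C

We first record a reformulation, which is in [HM] for $d=1$.

**Lemma 4.1.** *Suppose that $I=\bigcap_j\mathcal H_j^{\,d}$, where each $\mathcal H_j\supseteq I$ is hereditary, $F_\sigma$ and closed under finite changes. Then $I$ is $d$-determined.*

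*Proof.* Identify the underlying set with $\omega$. Write $\mathcal H_j=\bigcup_k\mathcal H_{j,k}$ as an increasing union of nonempty compact hereditary sets, and put
$$\mathcal K_j=\bigcup_k\{A\in\mathcal H_{j,k}:A\cap[0,k)=\emptyset\}.$$
This family is hereditary. It is closed because its compact pieces converge to $\{\emptyset\}$. Also $\mathcal K_j\sqcup\mathrm{Fin}=\mathcal H_j$, and so $\mathcal K_j^{\,d}\sqcup\mathrm{Fin}=\mathcal H_j^{\,d}$. ∎

### The ideal

Fix $d\ge1$ and an alphabet $\Sigma$ with $d+2$ letters. For $t\in\Sigma^{<\omega}$, define the finite *block*
$$\Omega_t=\{(t,u):u\in\Sigma^{|t|},\ u(j)\ne t(j)\text{ for all }j<|t|\}.$$
In this section $\Omega=\bigcup_t\Omega_t$. Put $\mu_t(A)=|A\cap\Omega_t|/|\Omega_t|$. Under $\mu_t$, the coordinates $u(j)$ are independent, and each is uniform on $d+1$ values. For $m\ge1$, let
$$\mathcal Z_m=\{A:\mu_t(A)\le1/m\text{ for all }t\}.$$
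This family is closed and hereditary.

For $z\in\Sigma^\omega$, $n\in\omega$ and $i\neq z(n)$, put
$$B_z=\bigcup_k\Omega_{z\restriction k},\qquad P(z,n,i)=\{(t,u)\in B_z:|t|>n,\ u(n)=i\}.$$
For fixed $z$ and $n$, the $d+1$ sets $P(z,n,i)$ partition $B_z$ up to a finite set.

Let $x\in\Sigma^\omega$, and for each $n$ let $z_n\in\Sigma^\omega$ first differ from $x$ at coordinate $n$. We call
$$\bigcup_nP(z_n,n,x(n))$$
a *comb* with *spine* $x$. A *fan* with spine $x$ is a set $\bigcup_nF_n$ in which each $F_n$ is a finite subset of $P(z_n,n,x(n))$, for some such choice of the $z_n$. We call $F_n$ its $n$th *tooth*. The definitions give the following.

> **(4.1)** If the $n$th tooth of a fan with spine $x$ meets $B_z$, then $z$ first differs from $x$ at $n$, and the intersection lies in $P(z,n,x(n))$.

Let $\mathcal F$ be the ideal generated by the fans and $\mathrm{Fin}$. Let $\mathcal G$ be the ideal generated by the combs and $\mathrm{Fin}$. A comb depends continuously on $(x,(z_n)_n)$, which ranges over a compact space. So $\mathcal G$ is $F_\sigma$. Define
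$$I=\bigcap_{m\ge1}(\mathcal F\sqcup\mathcal Z_m).$$
Since $\mathcal Z_{2m}^{\,2}\subseteq\mathcal Z_m$, this is an ideal. By (4.1), every fan meets every $B_z$ in a finite set. Hence $B_z\notin I$ for all $z$, and $I$ is proper.

### $I$ is not $(d+1)$-determined

Suppose that $I=\bigcap_j(\mathcal K_j^{\,d+1}\sqcup\mathrm{Fin})$ for closed approximations $\mathcal K_j$. Each $B_z$ is omitted by some term. By the Baire category theorem, there are $\mathcal K=\mathcal K_j$ and $s\in\Sigma^{<\omega}$ such that
$$D=\{z:B_z\notin\mathcal K^{d+1}\sqcup\mathrm{Fin}\}$$
is dense in the cylinder determined by $s$.

We construct a fan whose spine $x$ extends $s$. Put $F_n=\emptyset$ for $n<|s|$. Given $x{\restriction}n$ with $n\ge|s|$, choose $z_n\in D$ extending it. The $d+1$ sets $P(z_n,n,i)$ cover all but finitely many points of $B_{z_n}$, so one of them is not in $\mathcal K$. Set $x(n)=i$ for such an $i$. Since $\mathcal K$ is closed, some finite $F_n\subseteq P(z_n,n,i)$ is not in $\mathcal K$.

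The fan $A=\bigcup_nF_n$ belongs to $I$. Its teeth are pairwise disjoint, so removing finitely many points leaves some $F_n$ with $n\geq|s|$ intact. Thus $A\notin\mathcal K\sqcup\mathrm{Fin}$. This contradicts the assumption that $\mathcal K$ approximates $I$.

### $I$ is $d$-determined

For $m\ge1$, let
$$\mathcal L_m=\big\{A:\ \forall z\ \exists n\ge m\ \exists i\ne z(n)\ \ (A\cap B_z)\setminus P(z,n,i)\in\mathcal Z_m\big\}.$$

**Claim 1.** *$\mathcal L_m$ is hereditary and closed.*

Heredity is clear. It remains to show that every $A\notin\mathcal L_m$ has a finite subset outside $\mathcal L_m$.

Let $z$ witness $A\notin\mathcal L_m$. Then $\mu_{z\restriction k}(A)>1/m$ for some $k$. The finite set $A\cap\Omega_{z\restriction k}$ rules out all pairs $(n,i)$ with $n\ge k$. Each of the finitely many remaining pairs is ruled out by the intersection of $A$ with one further block. The union of these finite sets is not in $\mathcal L_m$.

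**Claim 2.** *$I\subseteq\mathcal L_m\sqcup\mathrm{Fin}$.*

Cover $A\in I$ by finitely many fans, a set $Z\in\mathcal Z_m$ and a finite set. Choose $N\ge m$ so that distinct spines of these fans have distinct restrictions to $N$. Remove from $A$ the finite set and the first $N$ teeth of every fan. The remainder $A'$ differs finitely from $A$.

Fix $z$. If $(A'\setminus Z)\cap B_z$ is empty, then any pair $(n,i)$ with $n\geq m$ works for $z$. Otherwise, each point of this set lies in an $n$th tooth, with $n\geq N$, of a fan with some spine $x$. By (4.1), $x{\restriction}N=z{\restriction}N$. This determines $x$, and therefore also $n$. Thus all these points lie in the single set $P(z,n,x(n))$. Hence $A'\in\mathcal L_m$.

**Claim 3.** *If $A\in\mathcal L_m^{\,d}\sqcup\mathrm{Fin}$ for every $m$, then $\lim_k\mu_{z\restriction k}(A)=0$ for every $z$.*

Fix $z$. For each $m$ there is a union $W_m$ of $d$ sets $P(z,n,i)$, all with $n\ge m$, such that
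$$\mu_{z\restriction k}(A\setminus W_m)\le d/m\quad\text{for all large }k.$$
Given $r\geq1$, choose $r^2\le m_1<\dots<m_r$ so that $m_{j+1}$ exceeds every coordinate $n$ used in $W_{m_j}$.

For large $k$, the events $W_{m_1},\dots,W_{m_r}$ are independent under $\mu_{z\restriction k}$, because they depend on disjoint sets of coordinates. Each has measure at most $d/(d+1)$. Since $A\subseteq\bigcap_jW_{m_j}\cup\bigcup_j(A\setminus W_{m_j})$, we get
$$\limsup_k\mu_{z\restriction k}(A)\le\Big(\frac d{d+1}\Big)^r+\frac dr .$$
Letting $r\to\infty$ proves the claim.

Now consider the families $\mathcal G\sqcup\mathcal Z_m$ and $\mathcal L_m\sqcup\mathrm{Fin}$ for $m\geq1$. They contain $I$, and they are hereditary, $F_\sigma$ and closed under finite changes. By Lemma 4.1, it suffices to show that a set $A$ lying in all their $d$th powers belongs to $I$.

Fix $m$. Since $A\in(\mathcal G\sqcup\mathcal Z_{2dm})^d\subseteq\mathcal G\sqcup\mathcal Z_{2m}$, we can cover $A$ by combs $G_1,\dots,G_r$, a member of $\mathcal Z_{2m}$ and a finite set. Let
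$$A'=A\cap\bigcup\{\Omega_t:\mu_t(A)>1/(2m)\}.$$
Then $A\setminus A'\in\mathcal Z_{2m}$. By Claim 3, $A'$ meets each $B_z$ in a finite set, so each $A'\cap G_j$ is a fan. Therefore
$$A\in\mathcal F\sqcup\mathcal Z_{2m}^{\,2}\subseteq\mathcal F\sqcup\mathcal Z_m.$$
As $m$ was arbitrary, $A\in I$. This proves Theorem C. ∎

## 5. Proof of Theorem D

Under the stated hypotheses, $\mathbf\Pi^1_{n-1}$ has the uniformization property and $\mathbf\Sigma^1_n$ has the reduction property [Ke, §§36, 38, 39]. We may assume that $F$ is defined on $2^\omega$.

### An independent family

Let $\Lambda=\{(k,s):k\in\omega,\ s\subseteq\{0,1\}^k\}$. Let $\nu_k$ be the uniform probability measure on the pairs with first coordinate $k$. Put
$$\mathcal N=\{B\subseteq\Lambda:\nu_k(B)\to0\}.$$
This is a proper Borel ideal. For $w\in2^\omega$, put
$$V_w^0=\{(k,s):w{\restriction}k\in s\},\qquad V^1_w=\Lambda\setminus V^0_w .$$

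For distinct $w_1,\dots,w_r$ and any $i_1,\dots,i_r\in\{0,1\}$, we have $\nu_k(\bigcap_jV^{i_j}_{w_j})=2^{-r}$ for all large $k$. So if $B\setminus V^{i_j}_{w_j}\in\mathcal N$ for every $j$, then $\limsup_k\nu_k(B)\le2^{-r}$. It follows that the Borel set
$$\{(B,w,i):B\notin\mathcal N,\ B\setminus V^i_w\in\mathcal N\}\tag{5.1}$$
has a finite section over each $B$.

### Codes

Let $\Omega=2^{<\omega}\times\Lambda$. For $e\in2^\omega$ and $B\subseteq\Lambda$, put
$$\iota_e(B)=\{e{\restriction}k:k\in\omega\}\times B.$$

The standard coding of Borel sets [Ke, 35.5] gives a $\mathbf\Pi^1_1$ set $D\subseteq2^\omega$ and a list $(g_e)_{e\in D}$ of all Borel maps $\mathcal P(\Omega)\to2^\omega$, such that the relation "$e\in D$ and $g_e(A)=y$" is $\mathbf\Pi^1_1$. Let $h_e=g_e\circ\iota_e$. Then
$$\Phi(e,B,B')\iff e\in D\ \wedge\ \neg\big(h_e(B)\,F\,h_e(B')\big)$$
is a $\mathbf\Sigma^1_n$ relation.

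By uniformization, there is a $\mathbf\Pi^1_{n-1}$ set $R\subseteq2^\omega\times2^\omega$, with at most one $w$ for each $e$, such that
$$\Phi(e,\emptyset,\Lambda)\iff\exists w\ (e,w)\in R.$$
Since $F$ is an equivalence relation, the $\mathbf\Sigma^1_n$ sets
$$S_0=\{(e,w)\in R:\Phi(e,V^0_w,\emptyset)\},\qquad S_1=\{(e,w)\in R:\Phi(e,V^0_w,\Lambda)\}$$
cover $R$. By reduction, we can partition $R$ into $\mathbf\Sigma^1_n$ sets $R_i\subseteq S_i$. Each $R_i=R\setminus R_{1-i}$ is also $\mathbf\Pi^1_n$.

### Diagonalization

For each $e\in2^\omega$, define a proper ideal on $\Lambda$ by
$$J_e=\begin{cases}\{B:B\setminus V^i_w\in\mathcal N\}&\text{if }(e,w)\in R_i,\\ \mathcal N&\text{if there is no }w\text{ with }(e,w)\in R.\end{cases}$$
For $e\in D$, the map $h_e$ does not reduce $E_{J_e}$ to $F$. There are three cases.

* If there is no such $w$, then $\emptyset$ and $\Lambda$ are inequivalent, but their images are equivalent.
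* If $(e,w)\in R_0$, then $V^0_w$ and $\emptyset$ are equivalent, but their images are not.
* If $(e,w)\in R_1$, then $V^0_w$ and $\Lambda$ are equivalent, but their images are not.

Furthermore, $B\in J_e$ holds iff either $B\in\mathcal N$, or some triple $(B,w,i)$ in (5.1) satisfies $(e,w)\in R_i$. By (F3), the latter condition defines a countable union of Borel preimages of $R_0$ and $R_1$. Hence $\{(e,B):B\in J_e\}$ is $\mathbf\Pi^1_n$.

### Amalgamation

For $A\subseteq\Omega$ and $t\in2^{<\omega}$, write $A_t=\{a:(t,a)\in A\}$. Following [Be2], put
$$I=\{A\subseteq\Omega:\ \forall e\in2^\omega\ \exists k_0\ \forall k\ge k_0\ \ A_{e\restriction k}\in J_e\}.$$
This is a proper $\mathbf\Pi^1_n$ ideal. Distinct branches eventually separate, so $\iota_e(B)\in I$ iff $B\in J_e$. Since $\iota_e$ preserves symmetric differences, it reduces $E_{J_e}$ to $E_I$.

A Borel reduction of $E_I$ to $F$ would be $g_e$ for some $e\in D$. Then $h_e=g_e\circ\iota_e$ would reduce $E_{J_e}$ to $F$, which we have ruled out. This proves Theorem D. ∎

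## References

* [Be1] K. A. Beros, *Universal subgroups of Polish groups*, arXiv:1209.3497.
* [Be2] K. A. Beros, *Weak Rudin–Keisler reductions on projective ideals*, arXiv:1306.4940.
* [Do] R. Dougherty, *Monotone but not positive subsets of the Cantor space*, J. Symbolic Logic 52 (1987).
* [Fa1] I. Farah, *Luzin gaps*, Trans. Amer. Math. Soc. 356 (2004).
* [Fa2] I. Farah, *Biba's trick, with applications*, arXiv:2412.09716.
* [FGVV] I. Farah, S. Ghasemi, A. Vaccaro and A. Vignati, *Corona rigidity*, arXiv:2201.11618.
* [Hj] G. Hjorth, *Universal co-analytic sets*, Proc. Amer. Math. Soc. 124 (1996), 3867–3873.
* [HM] M. Hrušák and D. Meza-Alcántara, *Comparison game on Borel ideals*, Comment. Math. Univ. Carolin. 52 (2011), 191–204.
* [IMNN] E. Ianovski, R. Miller, K. M. Ng and A. Nies, *Complexity of equivalence relations and preorders from computability theory*, J. Symbolic Logic 79 (2014).
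* [Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
* [Kw] A. Kwela, *On Farah ideals and beyond*, arXiv:2611.03432.
* [Ma] K. Mazur, *$F_\sigma$-ideals and $\omega_1\omega_1^*$-gaps in the Boolean algebras $P(\omega)/I$*, Fund. Math. 138 (1991), 103–111.
* [So] S. Solecki, *Analytic ideals and their applications*, Ann. Pure Appl. Logic 99 (1999).
* [St] J. R. Steel, *Forcing with tagged trees*, Ann. Math. Logic 15 (1978).
* [Wa] R. Wang, *No Borel upper bound for the $F_\sigma$ equivalence relations*, arXiv:2611.02531.
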